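\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Db}{\overline{\Delta}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Uniqueness of constant mean curvature graphs over arbitrary domains in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph of nonzero constant mean curvature with uniformly continuous boundary values is determined by these values. The domain is any open subset of $\R^n$, or of a complete manifold of nonnegative Ricci curvature, and nothing is assumed about the solutions at infinity. For continuous data we obtain a sharp bound on the difference of two solutions. We also treat negative Ricci bounds, and we give a Wiener criterion for uniqueness of bounded minimal graphs.
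\end{abstract}

\section*{Introduction}

Let $\Omega$ be an open subset of a complete Riemannian manifold $M$ of dimension $n\ge2$. The graph of $u:\Omega\to\R$ has constant mean curvature $H$ in $M\times\R$ when
\begin{equation*}\label{cmc}
\Div\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=nH. \tag{CMC}
\end{equation*}
On bounded domains of $\R^n$ the Dirichlet problem was solved by J.~Serrin \cite{Se}, and uniqueness follows from the maximum principle.

On unbounded domains the main tool is the theorem of P.~Collin and R.~Krust \cite{CK}: in the plane, two different solutions with the same boundary values separate at least logarithmically. L.~Mazet \cite{Ma1} combined it with a height estimate. He obtained uniqueness for $H\neq0$, with no condition at infinity, on plane domains lying between two graphs and for data of slowly growing oscillation, such as Lipschitz data on a strip; see also \cite{Ma2}. There are related results in higher dimensions and on manifolds \cite{Hw,PRS,DP}. To exclude a bounded difference they need roughly quadratic volume growth, which already fails for a slab of $\R^4$. For $H=0$ and bounded uniformly continuous data, uniqueness is known on convex domains other than half-spaces \cite{SR,JWZ}.

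In this paper we remove all restrictions on the dimension and on the domain. Our main result, Theorem \ref{main}, contains the following statement. \emph{If $\Ric\ge0$ and $H\ne0$, then on every open set the Dirichlet problem for \eqref{cmc} with uniformly continuous data has at most one solution.} More generally, two solutions $u,v$ with the same continuous data $f$ satisfy
\[
\sup_\Omega|u-v|\le J(f):=\lim_{r\to0}\ \sup\{|f(y)-f(y')|:\ y,y'\in\partial\Omega,\ d(y,y')\le r\},
\]
and equality can hold with $J(f)>0$.

If $\Ric\ge-(n-1)k^2$, the same conclusions hold for bounded solutions whenever $H\neq0$, and for all solutions when $4nH^2>(n-1)(n+3)k^2$. We do not know the best constant in this condition, but we show that its order in $n$ is optimal. In $\Hy^2\times\R$ the exact condition is $|H|>1/2$. For $H=0$ and $M=\R^n$, we find that uniqueness of bounded solutions is governed by Wiener's test for a neighborhood of the complement of $\Omega$.

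The idea is that, for $H\ne0$, no point of a graph is far from its boundary. Near the boundary two solutions must be close to each other, however small the complement of $\Omega$ may be. Their difference therefore decreases by a fixed factor over a fixed distance, and volume growth no longer matters.

Section \ref{height} contains the height estimate, and Section \ref{conseq} the resulting control on solutions. We prove the uniqueness theorems in Section \ref{uniq}. The last section gives the examples of sharpness.

\section{The height estimate}\label{height}

Throughout, $M$ is complete, connected and noncompact, with $\Ric\ge-(n-1)k^2$ and $k\ge0$. A \emph{solution} on an open set $\Omega$ is a function in $C^2(\Omega)\cap C^0(\overline\Omega)$ satisfying \eqref{cmc}. Changing $u$ to $-u$ changes $H$ to $-H$. We write $|\cdot|$ for volume or area. For $p=(x,z)\in M\times\R$, the cylinder of radius $r$ is
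\[
Q_r(p)=B_r(x)\times(z-r,z+r).
\]

We use three standard consequences of the Ricci bound. The first is the Bishop--Gromov inequality
\begin{equation}\label{BG}
|B_R(x)|\le (R/r)^ne^{(n-1)kR}|B_r(x)|\qquad(0<r\le R).
\end{equation}
For the other two, see \cite{SC}. If volumes are divided by $|B_1(x)|$, then functions with compact support in $Q_r(p)$ satisfy the Sobolev inequality
\begin{equation}\label{sob}
\|\phi\|_{L^{2(n+1)/(n-1)}}\le C(n,k,r)\|\phi\|_{H^1}.
\end{equation}
Finally, let $A$ be a measurable symmetric tensor with $0<\lambda\le A\le1$, and let $\phi\ge0$ satisfy $\Div(AD\phi)\le0$ weakly in $B_{2R}(x)$. Then the weak Harnack inequality
\begin{equation}\label{harnack}
\Big(\frac1{|B_R(x)|}\int_{B_R(x)}\phi^\sigma\Big)^{1/\sigma}\le C\inf_{B_R(x)}\phi
\end{equation}
holds, with $\sigma,C>0$ depending only on $n,k,\lambda,R$.

Let $\Sigma$ be the graph of a solution $u$ over $\Omega$. We use $\nabla,\Delta$ on $\Sigma$ and $\nb,\Db$ on $M\times\R$. The function $\nu=(1+|Du|^2)^{-1/2}$ and the height $z$ satisfy the classical identities
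\begin{equation}\label{jacobi}
\Delta z=nH\nu,\qquad \Delta\nu=-q\nu,\qquad q\ge q_0:=nH^2-(n-1)k^2.
\end{equation}
Here $q$ is the squared norm of the second fundamental form plus the Ricci curvature in the normal direction. Thus $\ell=-\log\nu$ satisfies $\Delta\ell=q+|\nabla\ell|^2$. Multiplying by $\phi^2$, with $\phi$ Lipschitz of compact support, gives
\begin{equation}\label{stab}
q_0\int_\Sigma\phi^2\le\int_\Sigma|\nabla\phi|^2,\qquad
\int_\Sigma|\nabla\ell|^2\phi^2\le\int_\Sigma\big(4|\nabla\phi|^2+2(n-1)k^2\phi^2\big).
\end{equation}

Let $B$ be an open ball. We say that $Q=B\times(z_1,z_2)$ is \emph{free} if either $u\le z_1$ on all of $\partial\Omega\cap B$, or $u\ge z_2$ on all of $\partial\Omega\cap B$. Let $E$ be the part of $Q\cap(\Omega\times\R)$ below $\Sigma$ in the first case, and above $\Sigma$ in the second. The closure of $E$ in $Q$ lies in $\Omega\times\R$, and its boundary in $Q$ is $\Sigma\cap Q$. The unit field $\nu(\partial_z-Du)$ on $\Omega\times\R$ is normal to $\Sigma$ and has divergence $-nH$. Hence
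\begin{equation}\label{trace}
\int_\Sigma\phi\le\int_E\big(|\nb\phi|+n|H|\phi\big)
\end{equation}
for Lipschitz $\phi\ge0$ on $\overline E$ with compact support in $Q$. In particular, if $Q_r(p)$ is free, then $|\Sigma\cap Q_{r/2}(p)|\le C(n,H,r)|B_r(x)|$.

We need a substitute for the Sobolev inequality on $\Sigma$ that uses only the Ricci bound. We obtain it by integrating Bochner's formula on both sides of $\Sigma$. The fact that the second fundamental form enters with opposite signs on the two sides was exploited by H.~I.~Choi and A.~N.~Wang \cite{CW}.

\begin{lem}\label{FK}
Let $Q_r(p)$ be free, with $p=(x,z)$, and divide all volumes and areas by $|B_1(x)|$. Let $\rho:\Sigma\to[0,1]$ be Lipschitz and vanish outside $Q_{r/2}(p)$, and put $m=|\{\rho>0\}|$. Then
\[
\int_\Sigma\rho^3\le C\,m^{2/(3n)}\Big(\int_\Sigma|\nabla\rho|^2+m\Big),\qquad C=C(n,k,H,r).
\]
\end{lem}

\begin{proof}
By approximation we may take $\rho$ smooth. Let $F\in H^1(M\times\R)$ be defined by
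\begin{equation}\label{defF}
\int\big(\langle\nb F,\nb\phi\rangle+F\phi\big)=\int_\Sigma\rho\phi\qquad\text{for all }\phi\in H^1(M\times\R).
\end{equation}
Then $F\ge0$, and $\Db F=F$ outside the support of $\rho$. By regularity for transmission problems, $F$ is continuous, and smooth up to $\Sigma$ from each side. The outward normal derivatives $a,b$ of $F$ from the two sides satisfy $a+b=\rho$. Set $I=\|F\|_{H^1}^2=\int_\Sigma\rho F$. Fix a cutoff $0\le\chi\le1$ with compact support in $Q_r(p)$, equal to $1$ on $Q_{r/2}(p)$.

\emph{Step 1: $F\le Cm^{1/n}$.} Put $\gamma=2n/(n-1)$, so that $2(\gamma-1)$ is the exponent in \eqref{sob}. We apply \eqref{trace} to $|\chi\phi|^\gamma$, then the Cauchy--Schwarz inequality and \eqref{sob}. This gives $\|\chi\phi\|_{L^\gamma(\Sigma)}\le C\|\phi\|_{H^1}$.

Let $\mu(s)$ be the area of $\{F>s\}\cap\{\rho>0\}$. With $\phi=(F-s)_+$ in \eqref{defF} we obtain $\|(F-s)_+\|_{H^1}\le C\mu(s)^{1-1/\gamma}$. Hence
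\[
(s'-s)^\gamma\mu(s')\le C\mu(s)^{\gamma-1}\qquad(s'>s\ge0).
\]
Since $\gamma>2$, Stampacchia's iteration gives $\mu(s)=0$ for $s=Cm^{1-2/\gamma}=Cm^{1/n}$. For this $s$ we have $(F-s)_+=0$, which proves Step 1.

Put $c=m^{1/(3n)}$. Since $\int\rho^3\le m$, we may assume that $m$ is small. Then
\begin{equation}\label{small}
F\le c\le1,\qquad I\le Cc^3m.
\end{equation}

\emph{Step 2: Bochner's formula.} Let $P=|\nb F|^2$ and $Y=(c+F)\nb P-P\nb F$. Off $\Sigma$ we have
\begin{equation}\label{boch}
\Div Y=(c+F)\Db P-PF\ge2c|\nb^2F|^2-CP.
\end{equation}
Consider one side of $\Sigma$, with outward normal $\eta$, and put $S_\eta(X,X)=\langle\nb_X\eta,X\rangle$ for $X$ tangent to $\Sigma$. Along $\Sigma$,
\[
\tfrac12\partial_\eta P=\langle\nabla F_\eta,\nabla F\rangle-S_\eta(\nabla F,\nabla F)+F_\eta\big(F-\Delta F-F_\eta\operatorname{tr}S_\eta\big).
\]
We add the two sides. Since $S_{-\eta}=-S_\eta$, the total outward flux of $Y$ has density
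\[
2(c+F)\big[\langle\nabla\rho,\nabla F\rangle+\rho(F-\Delta F)\pm nH\rho(a-b)\big]-\rho|\nabla F|^2-a^3-b^3.
\]
After integrating the term in $\Delta F$ by parts, this flux is
\[
\int_\Sigma\Big(4(c+F)\langle\nabla\rho,\nabla F\rangle+\rho|\nabla F|^2+2(c+F)\rho\big(F\pm nH(a-b)\big)-a^3-b^3\Big).
\]

There is no contribution from infinity. Indeed $|\nb F|$ is bounded, by the gradient estimate of \cite{CY}. So multiplying $Y$ by the square of a cutoff $\psi$ with $|\nb\psi|\le1/j$ creates an error of at most $Cj^{-1}(\int\psi^2|\nb^2F|^2+I)$. This is absorbed by \eqref{boch}, and we let $j\to\infty$. We obtain
\begin{multline}\label{reilly}
\int_\Sigma(a^3+b^3)+2c\int|\nb^2F|^2\\
\le\int_\Sigma\big(8c|\nabla\rho||\nabla F|+\rho|\nabla F|^2+4n|H|c\rho|a-b|\big)+CI.
\end{multline}

\emph{Step 3: absorption.} We have $a^3+b^3=\frac14\rho^3+\frac34\rho(a-b)^2$. The integrand on the right of \eqref{reilly} is at most
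\[
16c^2|\nabla\rho|^2+2\chi|\nabla F|^2+\tfrac34\rho(a-b)^2+Cc^2\rho.
\]
Moreover \eqref{trace}, applied to $\chi P$ on $E$, gives
\[
2\int_\Sigma\chi|\nabla F|^2\le4\int|\nb F||\nb^2F|+CI\le2c\int|\nb^2F|^2+CI/c.
\]
Hence $\int_\Sigma\rho^3\le C\big(c^2\int_\Sigma|\nabla\rho|^2+c^2m+I/c\big)$, and \eqref{small} ends the proof.
\end{proof}

\begin{lem}\label{DG}
There is $\eps_0=\eps_0(n,k,H,r)>0$ with the following property. Let $p=(x,z)\in\Sigma$, let $Q_r(p)$ be free and let $s>0$. If
\[
|\{\nu<s\}\cap Q_{r/2}(p)|\le\eps_0|B_1(x)|,
\]
the area being measured on $\Sigma$, then $\nu(p)\ge s/2$. In particular $|\Sigma\cap Q_{r/2}(p)|>\eps_0|B_1(x)|$.
\end{lem}

\begin{proof}
This is De Giorgi's iteration. We normalize areas as in Lemma \ref{FK} and set
\[
s_j=\tfrac s2(1+2^{-j}),\qquad r_j=\tfrac r4(1+2^{-j}),\qquad m_j=|\{\nu<s_j\}\cap Q_{r_j}(p)|.
\]
Let $\zeta$ be a cutoff equal to $1$ on $Q_{r_{j+1}}(p)$ and to $0$ outside $Q_{r_j}(p)$. Put $\phi=(s_j-\nu)_+$. By \eqref{jacobi}, $\Delta\nu\le Cs$ where $\phi>0$. Testing with $\zeta^2\phi$ gives $\int\zeta^2|\nabla\phi|^2\le C4^js^2m_j$.

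Lemma \ref{FK}, applied to $\rho=\zeta\min\{1,\phi/(s_j-s_{j+1})\}$, now gives
\[
m_{j+1}\le C16^jm_j^{1+2/(3n)}.
\]
So $m_j\to0$ if $m_0$ is small enough, and then $\nu\ge s/2$ near $p$. For the last assertion take $s=4$ and recall that $\nu\le1$.
\end{proof}

The height estimate holds under the hypothesis
\begin{equation*}\label{hyp}
4nH^2>(n-1)(n+3)k^2,\qquad\text{or}\qquad M=\Hy^2\ \text{ and }\ |H|>\tfrac12. \tag{H}
\end{equation*}
When $\Ric\ge0$ we take $k=0$, and \eqref{hyp} just says that $H\neq0$. Earlier estimates on unbounded domains, for zero boundary values, can be found in \cite{RR,ILPS}.

\begin{thm}\label{estim}
Assume \eqref{hyp} and let $0<\eps\le1$. There is $R=R(n,k,H,\eps)\ge1$ such that, for every solution $u$ on any open set $\Omega$ and every $p\in\Sigma$, the cylinder $Q_R(p)$ contains a cylinder of radius $\eps$ which is not free. In particular, for every $x\in\Omega$ the ball $B_R(x)$ meets $\partial\Omega$, and
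\begin{equation}\label{hest}
\inf_{\partial\Omega\cap B_R(x)}u-R<u(x)<\sup_{\partial\Omega\cap B_R(x)}u+R.
\end{equation}
\end{thm}

\begin{proof}
Suppose that $R>3$ and that all cylinders of radius $\eps$ in $Q_R(p)$ are free, where $p=(x_0,z_0)$. Then $\Sigma\cap\overline{Q_{R-1}(p)}$ is compact. We have to bound $R$.

In the first case of \eqref{hyp} we compare spectrum and volume growth, as R.~Brooks does in \cite{Br}. Choose a maximal $\eps/2$-separated set $\{x_i\}$ in $B_{R-1}(x_0)$. We can cover $Q_{R-1}(p)$ by cylinders of radius $\eps/2$ centered in it, with at most $CR$ of them above each $x_i$. Each contains an area at most $C|B_{\eps/4}(x_i)|$, by \eqref{trace} and \eqref{BG}. The balls $B_{\eps/4}(x_i)$ are disjoint, so
\[
|\Sigma\cap Q_{R-1}(p)|\le CR|B_R(x_0)|\le CR^{n+1}e^{(n-1)kR}|B_1(x_0)|.
\]
By \eqref{hyp} there is $\beta$ with $(n-1)k/2<\beta<\sqrt{q_0}$. The function $\tau=\max\{d(x,x_0),|z-z_0|\}$ is $1$-Lipschitz. Taking $\phi=e^{-\beta\tau}\min\{1,(R-1-\tau)_+\}$ in \eqref{stab}, we find
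\[
(q_0-\beta^2)\int_{\Sigma\cap Q_{R-2}(p)}e^{-2\beta\tau}\le CR^{n+1}e^{((n-1)k-2\beta)R}|B_1(x_0)|.
\]
By Lemma \ref{DG} with $r=\eps$, the left side is at least a fixed positive multiple of $|B_1(x_0)|$. This bounds $R$.

Now let $M=\Hy^2$ and $|H|>1/2$. Suppose that there are such graphs $(\Sigma_j,p_j)$ with $R_j\to\infty$, and move $p_j$ to a fixed point by isometries. The graphs are stable, so their second fundamental forms are uniformly bounded at distance at least $1$ from their boundaries \cite{RST}. A subsequence therefore converges to a complete immersed surface of mean curvature $H$ with $\nu\ge0$, which we may take simply connected. By Harnack's inequality, the functions $\nu_j/\nu_j(p_j)$ subconverge to a positive solution of $\Delta\phi+q\phi=0$ on it.

J.~M.~Espinar and H.~Rosenberg \cite{ER} proved that a complete surface in $\Hy^2\times\R$ with constant $|H|>1/2$ and $\nu\ge0$ is a vertical cylinder. Such a cylinder is flat and has $q=4H^2-1>0$, so it carries no positive solution. This is a contradiction.

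Finally, if the last assertion of the theorem failed, then $Q_R(x,u(x))$ and all the cylinders it contains would be free.
\end{proof}

\section{Some consequences of the estimates}\label{conseq}

We first bound the oscillation of a solution. For domains of $\R^2$ between two graphs, a bound of this kind is the key step in \cite{Ma1}.

\begin{cor}\label{oscil}
Assume \eqref{hyp}, and let $\eps,R$ be as in Theorem \ref{estim}. Let $u$ be a solution on $\Omega$ with boundary values $f$. Suppose that $|f(y)-f(y')|\le L$ for all $y,y'\in\partial\Omega\cap B_{5R}(x_0)$ with $d(y,y')\le2\eps$. Then $\osc_Uu\le\Lambda(n,k,H,\eps,L)$ on each component $U$ of $\Omega\cap B_{4R}(x_0)$.
\end{cor}

\begin{proof}
Let $x\in U$. Since $Q_R(x,u(x))$ contains a cylinder of radius $\eps$ which is not free, there are $y,y'\in\partial\Omega\cap B_R(x)$ with
\[
d(y,y')\le2\eps,\qquad f(y)>u(x)-R,\qquad f(y')<u(x)+R.
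\]
Hence $|u(x)-f(y)|\le R+L$. By \eqref{BG}, $B_{5R}(x_0)$ is covered by a bounded number $N$ of balls of radius $\eps$. So $u(U)$ is covered by $N$ intervals of length $2R+3L$. As $u(U)$ is an interval, the result follows.
\end{proof}

The next two results hold for every $H$. The proof of the first follows the integral method of \cite{BDM}; see also \cite[Chapter 16]{GT}. For other gradient estimates on manifolds we refer to \cite{CMMR,LX}.

\begin{prop}\label{grad}
Let $u$ be a solution on $\Omega$, let $x_0\in\Omega$ and let $r,t,\Lambda>0$. Suppose that
\[
u\le0\ \text{ on }\partial\Omega\cap B_r(x_0),\qquad u\le\Lambda\ \text{ on }\Omega\cap B_r(x_0),\qquad u(x_0)\ge t.
\]
Then $|Du(x_0)|\le C(n,k,H,r,t,\Lambda)$.
\end{prop}

\begin{proof}
The set $B_r(x_0)\times(0,\Lambda+1)$ is free. Put $S=\Sigma\cap(B_{r/2}(x_0)\times[t/2,\Lambda])$. Using cutoffs in \eqref{trace} and \eqref{stab}, we get
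\[
|S|+\int_S|\nabla\ell|^2\le C|B_1(x_0)|.
\]
Let $\zeta(x)$ be a cutoff equal to $1$ on $B_{r/4}(x_0)$ and to $0$ outside $B_{r/2}(x_0)$. Testing $\Delta z=nH\nu$ with $\zeta\ell\,(z-t/2)_+$ gives
\[
\int_S\zeta\ell|\nabla z|^2\le\Lambda\int_S\big(|\nabla\ell|+\ell\,|\langle\nabla\zeta,\nabla z\rangle|+n|H|\nu\ell\big).
\]
Now $|\nabla z|^2=1-\nu^2$, $|\langle\nabla\zeta,\nabla z\rangle|\le\nu|D\zeta|$ and $\nu\ell\le1$. Therefore $\int_S\zeta\ell\le C|B_1(x_0)|$.

Let $p=(x_0,u(x_0))$ and $r'=\min\{r/4,t/2\}$. Then $Q_{r'}(p)$ is free, and for $0<s<1$,
\[
|\{\nu<s\}\cap Q_{r'}(p)|\le C|B_1(x_0)|/\log(1/s).
\]
Lemma \ref{DG} applies for some $s$ depending only on the listed constants.
\end{proof}

If $B_r(x_0)\subset\Omega$, we can apply the proposition to $\pm(u-u(x_0))+1$. So a bound on either side for $u-u(x_0)$ in $B_r(x_0)$ controls $|Du(x_0)|$. We also obtain a boundary estimate which does not depend on the domain. In $\R^n$, estimates with this feature go back to L.~Simon \cite{Si} and to N.~Korevaar and L.~Simon \cite{KS}.

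\begin{cor}\label{cont}
Let $u$ be a solution on $\Omega$ and $y\in\partial\Omega$. Suppose that $u\le0$ on $\partial\Omega\cap B_{2r}(y)$ and $u\le\Lambda$ on $\Omega\cap B_{2r}(y)$. Then, for every $t>0$,
\[
u(x)\le t+C(n,k,H,r,t,\Lambda)\,d(x,y)\qquad\text{on }\Omega\cap B_r(y).
\]
\end{cor}

\begin{proof}
If $u(x)>t$, follow a minimizing geodesic from $x$ to $y$. It reaches a point where $u=t$ before it leaves $\Omega$. Up to the first such point, Proposition \ref{grad} bounds $|Du|$.
\end{proof}

We now apply this to the difference of two solutions.

\begin{lem}\label{lin}
Let $u,v$ be solutions on an open set $U$. Let $O,O'$ be open sets with $B_1(x)\subset O$ for all $x\in O'$. Let $0<r\le1/4$ and $t>0$. Suppose that
\begin{enumerate}
\item $|u|\le\Lambda$ and $v\ge-\Lambda$ on $U\cap O$;
\item $u\le v$ on $\partial U\cap O$;
\item $|u(y)-u(y')|\le L$ for $y,y'\in\partial U\cap O$ with $d(y,y')\le4r$.
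\end{enumerate}
Put $w=(u-v-L-3t)_+$ on $U$ and $w=0$ elsewhere. There are $\delta,\lambda\in(0,1)$, depending only on $n,k,H,r,t,\Lambda$, with the following properties. The function $w$ vanishes at the points of $O'$ at distance less than $\delta$ from $M\setminus U$. Moreover $\Div(ADw)\ge0$ weakly in $O'$, for a measurable symmetric tensor $A$ with $\lambda\le A\le1$.
\end{lem}

\begin{proof}
Let $x\in U\cap O'$ be at distance less than $\delta\le r$ from $M\setminus U$, and let $y\in\partial U$ be a nearest point. Then $B_{2r}(y)\subset O$. Let $a_+$ and $a_-$ be the supremum and infimum of $u$ on $\partial U\cap B_{2r}(y)$, so that $a_+-a_-\le L$. Corollary \ref{cont} applies to $u-a_+$ and to $a_--v$, with the bound $2\Lambda$. It gives $u(x)-v(x)\le L+2t+C\delta$. We choose $\delta$ so that $C\delta<t$.

If $x\in O'$ and $w(x)>0$, then $B_\delta(x)\subset U\cap O$ and $v(x)<u(x)\le\Lambda$. On this ball $u\le u(x)+2\Lambda$ and $v\ge v(x)-2\Lambda$. By the remark after Proposition \ref{grad}, $|Du(x)|$ and $|Dv(x)|$ are at most a constant $C$.

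On $U$ we have $\Div(AD(u-v))=0$, where $A$ is the mean of the differential of $\xi\mapsto\xi/\sqrt{1+|\xi|^2}$ over the segment from $Dv$ to $Du$. So $w$ is a subsolution in $U\cap O'$, and it vanishes near $O'\setminus U$. Where $w>0$ we have $(1+C^2)^{-3/2}\le A\le1$. On $\{w=0\}$ we have $Dw=0$ almost everywhere, so we may take $A$ to be the identity there.
\end{proof}

\section{Two uniqueness results}\label{uniq}

Recall from the introduction the number $J(f)\in[0,\infty]$. It is zero exactly when $f$ is uniformly continuous on $\partial\Omega$.

\begin{thm}\label{main}
Let $M$ be complete with $\Ric\ge-(n-1)k^2$, and let $u,v$ be solutions of \eqref{cmc} on an arbitrary open set $\Omega\subset M$. Put $f=u|_{\partial\Omega}$. Assume either that \eqref{hyp} holds, or that $H\neq0$ and $u,v$ are bounded. Then
\begin{align*}
u\le v\ \text{ on }\partial\Omega\quad&\Longrightarrow\quad u\le v+J(f)\ \text{ on }\Omega,\\
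u\ge v\ \text{ on }\partial\Omega\quad&\Longrightarrow\quad u\ge v-J(f)\ \text{ on }\Omega.
\end{align*}
In particular, if $u$ and $v$ have the same uniformly continuous boundary values, then $u=v$.
\end{thm}

\begin{proof}
The second implication follows from the first by a change of sign. So let $u\le v$ on $\partial\Omega$, with $J(f)<\infty$. Fix $t>0$ and put $L=J(f)+t$. Choose $r\in(0,1/4]$ such that $|f(y)-f(y')|\le L$ whenever $d(y,y')\le4r$. Let $w=(u-v-L-3t)_+$ on $\Omega$ and $w=0$ elsewhere.

We claim that there are constants $C$, $R$ and $\theta<1$ such that, for every $x_0\in\Omega$,
\begin{equation}\label{decay}
w(x_0)\le C,\qquad w(x_0)\le\theta\sup_{B_{2R}(x_0)}w.
\end{equation}
This forces $w=0$, and the theorem follows on letting $t\to0$.

Assume \eqref{hyp}, and take $R$ from Theorem \ref{estim} with $\eps=r$. Let $U$ be the component of $\Omega\cap B_{4R}(x_0)$ containing $x_0$. Note that $\partial U\cap B_{4R}(x_0)\subset\partial\Omega$. Subtracting the same constant from $u$ and $v$, we may suppose that $u(x_0)=0$. By Corollary \ref{oscil}, $|u|\le\Lambda$ on $\overline U$. Then $v\ge-\Lambda$ on $\partial U\cap B_{4R}(x_0)$, and \eqref{hest}, applied to $v$ on $U$, gives
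\[
v\ge-\Lambda-R\qquad\text{on }U\cap B_{3R}(x_0).
\]
In particular $w(x_0)\le\Lambda+R$.

Lemma \ref{lin} now applies on $U$, with $O=B_{3R}(x_0)$ and $O'=B_{2R}(x_0)$. Its constants $\delta,\lambda$ do not depend on $x_0$. Let $w_U$ equal $w$ on $U$ and $0$ elsewhere, and put $m=\sup_{O'}w_U$. Then $m-w_U$ is a nonnegative supersolution in $O'$. By Theorem \ref{estim} there is $y\in\partial\Omega\cap B_R(x_0)$, and $m-w_U=m$ on $B_\delta(y)$. The set $B_\delta(y)\cap B_R(x_0)$ contains a ball of radius $\delta/2$, so by \eqref{BG} it fills a definite fraction of $B_R(x_0)$. Inequality \eqref{harnack} gives $m-w(x_0)\ge cm$, with $c>0$ independent of $x_0$. This proves \eqref{decay}.

Assume now that $u,v$ are bounded and $H\neq0$. Lemma \ref{lin} applies with $U=\Omega$ and $O=O'=M$. So the previous paragraph proves \eqref{decay}, provided that $\Omega$ contains no ball of some fixed radius $R\ge1$.

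To check this we may take $H>0$. Let $\psi=\eta\sqrt{1+d(x,\cdot)^2}$ with $\eta>0$. By Laplacian comparison,
\[
\Div\big(D\psi/\sqrt{1+|D\psi|^2}\big)\le\eta\big(n+(n-1)k\big),
\]
in the barrier sense on the cut locus. Fix $\eta$ so that the right side is less than $nH$. Then $u-\psi$ has no local maximum in $\Omega$. If $B_R(x)\subset\Omega$, it follows that $\eta(R-1)\le\osc u$.
\end{proof}

As in \cite{Ma1}, the data only have to be controlled along a sequence going to infinity. Assume \eqref{hyp}, and take $R$ from Theorem \ref{estim} with $\eps=1$. Let $o\in M$ and $r_j\to\infty$, and let $Z$ be the part of $\partial\Omega$ within distance $5R$ of the spheres $\partial B_{r_j}(o)$. Suppose that $f|_Z$ is uniformly continuous, with uniformly bounded oscillation on sets of diameter $2$. Then uniqueness holds, whatever $f$ does elsewhere. Indeed, the proof above gives \eqref{decay}, with $L=t$, for $x_0$ on these spheres. We may assume that $r_{j+1}>r_j+2R$. By the maximum principle, the numbers $m_j=\sup_{B_{r_j}(o)}w$ satisfy $m_j\le C$ and $m_j\le\theta m_{j+1}$, so they vanish.

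For $H=0$ the complement of $\Omega$ may be small at infinity, and uniqueness can fail. In $\R^n$, $n\ge3$, we can say how large it has to be. Put
\[
K=\{x\in\R^n:\ d(x,\R^n\setminus\Omega)\le1\}.
\]
The set $K$ is \emph{thin at infinity} if there is a positive measure $\mu$ whose Newtonian potential $N_\mu(x)=\int|x-y|^{2-n}d\mu(y)$ is at least $1$ on $K$ and is not identically infinite. By Wiener's test, this means that
\[
\sum_{j\ge0}2^{-j(n-2)}\operatorname{cap}\big(K\cap\{2^j\le|x|\le2^{j+1}\}\big)<\infty.
\]

\begin{thm}\label{wiener}
Let $H=0$ and $n\ge3$, and let $\Omega\subsetneq\R^n$ be open.
\begin{enumerate}
\item If $K$ is not thin at infinity, two bounded solutions with the same boundary values $f$ differ by at most $J(f)$.
\item Suppose that $K$ is thin at infinity, and that $\Omega$ has an exterior ball of a fixed radius $r_0$ at each boundary point. Then there is a nonzero bounded solution with zero boundary values.
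\end{enumerate}
\end{thm}

\begin{proof}
We use the theorem of \cite{LSW}: the Green function of a uniformly elliptic operator $\Div(AD\,\cdot)$ on $\R^n$ is comparable to $|x-y|^{2-n}$, with constants depending only on $n$ and the ellipticity.

1. Define $t,L,r,w$ as in the proof of Theorem \ref{main}. By Lemma \ref{lin}, $w$ is a bounded subsolution on $\R^n$ which vanishes on the $\delta$-neighborhood of $\R^n\setminus\Omega$. If $w\neq0$, then $1-w/\sup w$ is a supersolution with infimum $0$. By the Riesz decomposition and Harnack's inequality, it is the Green potential of a measure $\mu$. So $N_\mu$ is bounded, and $N_\mu\ge c>0$ on $B_\delta(y)$ for every $y\notin\Omega$. Being positive and superharmonic, $N_\mu$ is then at least $c\delta^{n-2}$ on $K$. Thus $K$ is thin, a contradiction.

2. Choose a smooth function $a$ with $a(s)=(1+s^2)^{-1/2}$ for $s\le1/2$ and $1/2\le(sa(s))'\le1$ for all $s\ge0$. For small $\eps>0$, let $u_j$ solve the uniformly elliptic equation $\Div(a(|Du|)Du)=0$ in $\Omega\cap B_j(0)$, with boundary values $\eps g$, where $g=\min\{1,d(\cdot,\R^n\setminus\Omega)\}$. Then $0\le u_j\le\eps$.

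Around each exterior ball, take the radial solution which increases from $0$ at radius $r_0$ to $\eps$ at radius $2r_0$. Its slope is at most $C\eps$. By comparison, $u_j\le C\eps g$ outside a fixed neighborhood of $\partial B_j(0)$. The interior gradient estimate for this equation then gives $|Du_j|\le C\eps$ outside a slightly larger neighborhood. If $C\eps\le1/2$, a subsequence converges to a bounded solution $u$ of the minimal surface equation with zero boundary values.

Let $\mu$ be the measure in the definition of thinness. Extend the coefficient $a(|Du_j|)$ by $1$ to $\R^n$. A suitable multiple $G_j$ of the corresponding Green potential of $\mu$ satisfies $N_\mu\le G_j\le CN_\mu$. On the boundary of $\Omega\cap B_j(0)$ we have $1-u_j/\eps=1-g\le G_j$, so $1-u_j/\eps\le G_j$ inside as well. Hence $u\ge\eps(1-CN_\mu)$. A Newtonian potential has infimum $0$, so $u\neq0$.
\end{proof}

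For example, the first part applies to every $\Omega\subset\R^3$ whose complement has an unbounded component. Indeed $K$ then contains a unit ball centered on $\{|x|=i\}$ for each large integer $i$. Putting a unit mass on each of these balls shows that the $j$-th term of Wiener's series is at least $c/j$.

\section{Examples}

The condition $|H|>1/2$ in $\Hy^2\times\R$ is necessary. Let $0\le H\le1/2$, and let $r$ be the distance to a point of $\Hy^2$. For each $c\in[0,\sinh1)$, the equations
\[
\frac{u'}{\sqrt{1+u'^2}}=\frac{2H(\cosh r-\cosh1)+c}{\sinh r},\qquad u(1)=0,
\]
define a different solution on $\{r>1\}$ with zero boundary values.

This suggests that \eqref{hyp} might be replaced by $n|H|>(n-1)k$, the condition which rules out entire graphs. That is false in high dimensions. Hypothesis \eqref{hyp} asks that $|H|/k$ exceed about $\sqrt n/2$, and in the next example $H/k$ is asymptotic to $\sqrt n/12$. The differential equation we use is that of rotational $\lambda$-translators, studied for surfaces in \cite{Lo}.

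\begin{prop}
Let $p\ge2$ and $M=\Hy^p\times\R^p$, so that $n=2p$ and $(n-1)k^2=p-1$. For $nH=(p-1)^{3/2}/6$, there are two different solutions on a domain of $M$ with the same Lipschitz boundary values.
\end{prop}

\begin{proof}
Let $b$ be a Busemann function of $\Hy^p$, with $|Db|=1$ and Laplacian $p-1$. Let $r$ be the norm on $\R^p$, and put $r_0=(p-1)/(nH)=6/\sqrt{p-1}$. For $a=1,2$ we look for $u_a=U_a(r)-ab$, with
\[
U_a(0)=0,\qquad U_a'=\sqrt{1+a^2}\,\frac{\phi_a}{\sqrt{1-\phi_a^2}}.
\]
Equation \eqref{cmc} becomes
\begin{equation}\label{ode}
\phi_a'+\frac{p-1}r\phi_a=nH+\lambda_a\sqrt{1-\phi_a^2},\qquad \phi_a(0)=0,\qquad\lambda_a=\frac{(p-1)a}{\sqrt{1+a^2}}.
\end{equation}
The integral form of \eqref{ode} has a solution near $0$, by contraction, and this solution stays positive. It cannot reach $1$ at a point $r<r_0$, since $\phi_a'$ would be negative there. So $u_a$ is a solution on $\{r<r_0\}$.

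Put $c=\pi(p-1)/6$, $s=r_0-r$ and $\psi=\cos(cs)$, for $0<s\le\pi/(2c)$. In this range $r\ge r_0/2$ and $s\le\pi\sin(cs)/(2c)$. Thus
\[
\psi'+\frac{p-1}r\psi-nH\le c\sin(cs)+\frac{2(p-1)s}{r_0^2}\le\frac{(\pi+1)(p-1)}6\sin(cs).
\]
Since $(\pi+1)/6<1/\sqrt2$, the function $\psi$ is a strict subsolution of \eqref{ode}. It vanishes at the left end of its interval, so $\phi_a\ge\psi$. Hence $U_a'\ge\cot(cs)$, and $U_a\to\infty$ as $r\to r_0$.

Where $\phi_1>\phi_2$, equation \eqref{ode} shows that $r^{p-1}(\phi_1-\phi_2)$ decreases. So $\phi_2\ge\phi_1$, and $G=U_2-U_1$ satisfies $G'\ge U_1'/2$. In particular $G\to\infty$ as $r\to r_0$. The closure of $\Omega=\{r<r_0,\ G(r)<b\}$ therefore lies in $\{r<r_0\}$. The difference $u_1-u_2=b-G$ is positive in $\Omega$ and zero on $\partial\Omega$. On $\partial\Omega$ we have $G=b$, so the increments of $U_1$ are at most twice those of $b$. The boundary values are thus $3$-Lipschitz.
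\end{proof}

Finally, the bound $J(f)$ is attained. So uniform continuity cannot be replaced by continuity, even for bounded solutions on a convex domain. For minimal graphs over a plane strip, non-uniqueness with unbounded data was found by P.~Collin \cite{Co}.

\begin{prop}
Let $n\ge5$ and $H\neq0$. On a solid cylinder of $\R^n$ there are bounded smooth data $f$ and two bounded solutions $u,v$ with these data such that $\sup(u-v)=J(f)>0$.
\end{prop}

\begin{proof}
After scaling and a change of sign, $nH=1/3$. Let
\[
\Omega=\{(x,y)\in\R^{n-2}\times\R^2:\ |y|<1\},
\]
and write $X_u=Du/\sqrt{1+|Du|^2}$. Let $U(y)$ be the spherical cap with $X_U=y/6$ and $U=0$ for $|y|=1$. We first modify $X_U$ near $\partial\Omega$ so that its normal component is nearly $\pm1$.

For $j\ge1$ choose a smooth $2\pi$-periodic function $\sigma$ with $|\sigma|<1$, with mean $1/6$, and with $\int_0^{2\pi}(1-\sigma^2)\le2^{-j}$. Let $S$ be a primitive of $\sigma-1/6$. Let $\eta:[0,1]\to[0,1]$ be smooth, with $\eta=0$ on $[0,1-2^{-j}]$ and $\eta(1)=1$. In polar coordinates $(r,\vartheta)$ on the disk, put
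\[
Y_j=r\Big(\frac{1-\eta}6+\eta\,\sigma(N\vartheta)\Big)e_r-\frac{(r^2\eta)'}N\,S(N\vartheta)\,e_\vartheta.
\]
Then $\Div Y_j=1/3$, and $|Y_j|\le1$ if the integer $N$ is large.

Take a smooth partition of unity $\chi_j(x)$, with $\chi_j$ supported in $\{j-2<|x|<j+1\}$, such that the set where no $\chi_j$ equals $1$ has finite measure. Put $Y=\sum\chi_j(x)Y_j(y)$, and let $f$ be the outward normal component of $Y$ on $\partial\Omega$. Then
\[
|Y|\le1,\qquad\Div Y=\tfrac13,\qquad|f|<1,\qquad\int_{\partial\Omega}(1-f^2)<\infty.
\]
Moreover $T=\{Y\ne X_U\}$ has finite volume and lies in $\{|y|\ge1/2\}$.

The domains $\Omega_R=\{|y|^2+(|x|-R-1)_+^4<1\}$ are bounded and convex. On the boundary, the gradient of the defining function has length less than $5$, and the tangential trace of its Hessian is at least $2$. So the principal curvatures have sum at least $2/5>nH$. By Serrin's theorem \cite{Se}, \cite[Theorem 16.11]{GT}, the Dirichlet problem on $\Omega_R$ has a solution in $C^2(\overline{\Omega_R})$ for all $C^3$ data.

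Fix $c=\pm1$. Let $\zeta(x)$ be a smooth cutoff, equal to $1$ for $|x|\le R$ and supported in $\{|x|<R+1\}$, which passes from $1$ to $0$ on a shell of measure at most $1$ adjacent to $\{|x|=R\}$. Let $u_R$ be the solution with data $\zeta f+(1-\zeta)(U+c)$. By the maximum principle $|u_R-U|\le1$, so $w=u_R-U-c$ satisfies $|w|\le2$. With $e$ the outward normal,
\begin{equation}\label{energy}
\int_{\Omega_R}\langle X_{u_R}-Y,Dw\rangle=\int_{\partial\Omega_R}w\,\langle X_{u_R}-Y,e\rangle.
\end{equation}

Where $|x|\le R$, the boundary integrand is $(f-c)(\langle X_{u_R},e\rangle-f)\le1-f^2$. Where $\zeta=0$ it vanishes. So the right side of \eqref{energy} is bounded above independently of $R$. On $T$, the integrand on the left is at least $-1-2|DU|$, because $\langle X_{u_R},Du_R\rangle\ge|Du_R|-1$. Off $T$, it is at least a fixed positive multiple of $\min\{|Dw|,|Dw|^2\}$, because $DU$ is bounded. Writing $\Omega_R'=\Omega_R\cap\{|y|<1/2\}$, we conclude that
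\[
\int_{\Omega_R'}\min\{|Dw|,|Dw|^2\}\le C.
\]

Since $n-2\ge3$, we have $\Div_x\big(x/(1+|x|^2)\big)\ge1/(1+|x|^2)$. For each fixed $y$ with $|y|<1/2$, the function $w$ vanishes on the boundary of the corresponding slice of $\Omega_R$. Integrating by parts in $x$ and using $|w|\le2$, we get
\[
\int_{\Omega_R'}\frac{w^2}{1+|x|^2}\le2\int_{\Omega_R'}\frac{|w||Dw|}{\sqrt{1+|x|^2}}\le\frac12\int_{\Omega_R'}\frac{w^2}{1+|x|^2}+4\int_{\Omega_R'}\min\{|Dw|,|Dw|^2\}.
\]

By Proposition \ref{grad} and elliptic regularity, a subsequence of $u_R$ converges as $R\to\infty$ to a solution $u^c$ on $\Omega$. It takes the boundary values $f$ by Corollary \ref{cont}, and
\[
\int_{\{|y|<1/2\}}\frac{(u^c-U-c)^2}{1+|x|^2}<\infty.
\]
The weight $(1+|x|^2)^{-1}$ is not integrable, so $\sup(u^1-u^{-1})\ge2$. As $J(f)\le2$, Theorem \ref{main} gives $\sup(u^1-u^{-1})=J(f)=2$.
\end{proof}

\begin{thebibliography}{CMMR}

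\bibitem[BDM]{BDM} E.~Bombieri, E.~De Giorgi and M.~Miranda, \emph{Una maggiorazione a priori relativa alle ipersuperfici minimali non parametriche}, Arch. Rational Mech. Anal. 32 (1969).

\bibitem[Br]{Br} R.~Brooks, \emph{A relation between growth and the spectrum of the Laplacian}, Math. Z. 178 (1981).

\bibitem[CY]{CY} S.~Y.~Cheng and S.-T.~Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

\bibitem[CW]{CW} H.~I.~Choi and A.~N.~Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. 18 (1983).

\bibitem[Co]{Co} P.~Collin, \emph{Deux exemples de graphes de courbure moyenne constante sur une bande de $\R^2$}, C. R. Acad. Sci. Paris 311 (1990).

\bibitem[CK]{CK} P.~Collin and R.~Krust, \emph{Le probl\`eme de Dirichlet pour l'\'equation des surfaces minimales sur des domaines non born\'es}, Bull. Soc. Math. France 119 (1991).

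\bibitem[CMMR]{CMMR} G.~Colombo, M.~Magliaro, L.~Mari and M.~Rigoli, \emph{Bernstein and half-space properties for minimal graphs under Ricci lower bounds}, Int. Math. Res. Not. (2022).

\bibitem[DP]{DP} A.~Del Prete, \emph{Minimal graphs over non-compact domains in 3-manifolds with a Killing vector field}, arXiv:2307.09240.

\bibitem[ER]{ER} J.~M.~Espinar and H.~Rosenberg, \emph{Complete constant mean curvature surfaces and Bernstein type theorems in $M^2\times\R$}, J. Differential Geom. 82 (2009).

\bibitem[GT]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Hw]{Hw} J.-F.~Hwang, \emph{Comparison principles and Liouville theorems for prescribed mean curvature equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa 15 (1988).

\bibitem[ILPS]{ILPS} D.~Impera, J.~H.~de Lira, S.~Pigola and A.~G.~Setti, \emph{Height estimates for Killing graphs}, arXiv:1612.01257.

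\bibitem[JWZ]{JWZ} G.~Jiang, Z.~Wang and J.~Zhu, \emph{Stability of Bernstein type theorem for the minimal surface equation}, arXiv:2201.06443.

\bibitem[KS]{KS} N.~Korevaar and L.~Simon, \emph{Continuity estimates for solutions to the prescribed-curvature Dirichlet problem}, Math. Z. 197 (1988).

\bibitem[LX]{LX} W.~Li and F.~Xu, \emph{Interior gradient estimates for mean curvature equations on Riemannian manifolds}, arXiv:2610.24745.

\bibitem[LSW]{LSW} W.~Littman, G.~Stampacchia and H.~F.~Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963).

\bibitem[Lo]{Lo} R.~L\'opez, \emph{Invariant surfaces in Euclidean space with a log-linear density}, Adv. Math. 339 (2018).

\bibitem[Ma1]{Ma1} L.~Mazet, \emph{A height estimate for constant mean curvature graphs and uniqueness}, arXiv:math/0504412.

\bibitem[Ma2]{Ma2} L.~Mazet, \emph{Uniqueness results for constant mean curvature graphs}, Pacific J. Math. 230 (2007).

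\bibitem[PRS]{PRS} S.~Pigola, M.~Rigoli and A.~G.~Setti, \emph{Some remarks on the prescribed mean curvature equation on complete manifolds}, Pacific J. Math. 206 (2002).

\bibitem[RR]{RR} A.~Ros and H.~Rosenberg, \emph{Properly embedded surfaces with constant mean curvature}, Amer. J. Math. 132 (2010).

\bibitem[RST]{RST} H.~Rosenberg, R.~Souam and E.~Toubiana, \emph{General curvature estimates for stable $H$-surfaces in 3-manifolds and applications}, J. Differential Geom. 84 (2010).

\bibitem[SR]{SR} R.~Sa Earp and H.~Rosenberg, \emph{The Dirichlet problem for the minimal surface equation on unbounded planar domains}, J. Math. Pures Appl. 68 (1989).

\bibitem[SC]{SC} L.~Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992).

\bibitem[Se]{Se} J.~Serrin, \emph{The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables}, Philos. Trans. Roy. Soc. London Ser. A 264 (1969).

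\bibitem[Si]{Si} L.~Simon, \emph{Global estimates of H\"older continuity for a class of divergence-form elliptic equations}, Arch. Rational Mech. Anal. 56 (1974).

\end{thebibliography}

\end{document}
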